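\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathfrak G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Enumeration of Galois Extensions of $p$-adic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an extension of $\Q_p$ of finite degree $d$. We show that $F$ has
$x^{(d/2+o(1))\log_px}$ Galois extensions of degree at most $x$, and we give
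the corresponding estimate for each single degree. No assumption is made on
$p$ or on the roots of unity in $F$. We also count the Galois extensions with
residue degree $f$ and ramification index $e_0p^n$, where $p\nmid e_0$. If such
extensions exist, and $f$ and $e_0$ do not allow them to contain a primitive
$p$th root of unity, their number is $p^{(d-1/(e_0f)+o(1))n^2/2}$. The last
formula fails for the totally ramified extensions of $\Q_2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $F$ be an extension of $\Q_p$ of finite degree $d$. All algebraic
extensions of $F$ will be taken inside one algebraic closure $\Omega$. Krasner
\cite{Kra} counted the extensions of $F$ with residue degree $f$ and
ramification index $e$. Hou and Keating \cite{HK} counted their isomorphism
classes when $p^2\nmid e$ and in part when $p^2\parallel e$, and Monge
\cite{Mon} did so for all $e$. Extensions with finer ramification invariants
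are enumerated in \cite{PS} and \cite{GJK}. Here we ask how many extensions of
$F$ are Galois. Let $\G(F,f,e)$ be the number of Galois extensions with residue
degree $f$ and ramification index $e$, and let $\G(F,N)$ be the number of Galois
extensions of degree $N$.

For a given $p$-group $G$, the extensions with group $G$ were counted by
Shafarevich \cite{Sha} and Yamagishi \cite{Yam}. To sum their formulas one would
need a list of the groups of order $p^n$, so we look instead for the asymptotic
behavior of the logarithm of the count. Write $n=\nu_p(N)$. We prove in
Theorem~\ref{main1} that
\begin{equation}\label{A}
\frac d2n^2-O\Bigl(\frac{n^2}{\log\log n}\Bigr)\le\log_p\G(F,N)
\le\frac d2n^2+O(n^{7/4}+\log N)
\end{equation}
for every $F$. Consequently
\begin{equation}\label{Asum}
\sum_{N\le x}\G(F,N)=x^{(d/2+o(1))\log_px}.
\end{equation}
The constant changes when the residue degree is prescribed. Fix $f$ and $e_0$
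with $p\nmid e_0$ and $\G(F,f,e_0)\ne0$, and suppose that
$f(F(\zeta_p)/F)\nmid f$ or $e(F(\zeta_p)/F)\nmid e_0$. Then
Theorem~\ref{main2} gives
\begin{equation}\label{B}
\log_p\G(F,f,e_0p^n)=\Bigl(d-\frac1{e_0f}\Bigr)\frac{n^2}2
+O\Bigl(\frac{n^2}{\log\log n}\Bigr).
\end{equation}
Without the assumption on $\zeta_p$ this can be false (Remark~\ref{Q2}), and we
do not determine the constant for fixed $f$ and $e_0$ in that case.

The problem is related to the enumeration of finite groups, begun for
$p$-groups by Higman \cite{Hig} and Sims \cite{Sim}. Since the absolute Galois
group of $F$ is finitely generated, a theorem of Lubotzky \cite{Lub}, which
follows work of Mann \cite{Man}, bounds the sum in (\ref{Asum}) by
$x^{O(\log x)}$. If $\zeta_p\notin F$, the maximal $p$-extension of $F$ has a
free Galois group of rank $d+1$. For such a group Jaikin-Zapirain \cite{JZ}
placed the coefficient of $n^2$ in $\log_p\G(F,p^n)$ between $d/4$ and $d/2$.
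If $\zeta_p\in F$ there are $d+2$ generators, and his upper bound becomes
$(d+1)/2$. Formula (\ref{A}) says that the defining relation exactly cancels the
extra generator, and that tame ramification adds nothing to the main term.

As in the papers just cited, the upper bounds are obtained by building the
Galois group one layer at a time and bounding the number of ways to add the next
layer. The main step is Proposition~\ref{key}. There Tate duality shows that the
correction terms caused by roots of unity cancel between consecutive layers. For
the lower bounds we construct a small Galois group on top of which every
unipotent module of a certain shape can be placed.

Section~\ref{prep} collects what we need about Galois modules.
Section~\ref{homs} contains the main estimate, and Section~\ref{upper} derives
the upper bound in (\ref{A}) from it. The construction is given in
Section~\ref{lower}. The proof of (\ref{A}) is completed in
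Section~\ref{conclude}, and (\ref{B}) is proved in Section~\ref{fe}.

For a finite $p$-group $M$ we put $\lambda(M)=\log_p|M|$, and we write
$h^i(G,M)$ for $\lambda(H^i(G,M))$. Subgroups of profinite groups are closed and
homomorphisms are continuous. The twist of a module $M$ by a character $\theta$
with values in $\Z_p^\times$ is $M(\theta)$, and $\chi$ is the $p$-adic
cyclotomic character. If $S$ is a simple module over $\F_p$, then $s$ always
denotes $\dim_{\F_p}S$ and $e_S$ denotes $\dim_{\F_p}\End(S)$; thus $e_S\le s$.
The maximal $p$-extension of a field $E$ is $E(p)$. Implied constants depend only
on $F$, except that they may depend on $\Pi$ in Section~\ref{lower} and on $E$ in
Section~\ref{fe}. Estimates containing $\log\log n$ are meant for large $n$.
Standard facts about the Galois groups of local fields can be found in
\cite[Ch.~VII]{NSW}.

\section{Preparatory Results about Galois Modules}\label{prep}

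Let $\Gamma=\Gal(\Omega/F)$ and let $F^t$ be the maximal tamely ramified
extension of $F$. Put
\begin{equation}
K=\Gal(\Omega/F^t(\mu_{p^\infty})),\qquad\Delta=\Gamma/K.
\end{equation}
Then $K$ is a normal pro-$p$ subgroup of $\Gamma$. The group $\Gal(F^t/F)$ is
generated by elements $\tau,\varphi$ with $\varphi\tau\varphi^{-1}=\tau^q$, where
$q$ is the order of the residue field of $F$ and $\tau$ has order prime to $p$.
Since $\Delta$ embeds in $\Gal(F^t/F)\times\Z_p^\times$, it has a normal series
with four procyclic factors. It also has a normal subgroup $\Delta_0$ of order
prime to $p$ such that $\Delta/\Delta_0=\cA\times C$, where $\cA\cong\Z_p^2$ and
$C$ is a $p$-group of order at most $2$. Hence for a finite $\Delta$-module $M$
of $p$-power order, the lengths $h^i(\Delta,M)$ and $\lambda(M_\Delta)$ are all
at most
\begin{equation}\label{Abound}
\sum_{j=0}^2h^j(\cA,M^{\Delta_0})\le4\lambda(M).
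\end{equation}
We will use Tate's local duality theorem and his formulas
\begin{equation}\label{Tate}
h^1(\Gamma,M)-h^0(\Gamma,M)=d\,\lambda(M)+h^2(\Gamma,M),\qquad
H^2(\Gamma,M)\cong M(\chi^{-1})_\Gamma.
\end{equation}

\begin{lem}\label{simple}
There are at most $p^{4s}$ isomorphism classes of simple $\F_p[\Gamma]$-modules
of dimension $s$. Each such module $S$ has the following properties.

{\rm(i)} $\lambda(\Hom_\Gamma(K,S))\le(d+6)s$.

{\rm(ii)} There are an open subgroup $\Gamma_0\supset K$ and a direct summand
$\cL_S$ of $\Z_p[\Gamma/\Gamma_0]$ such that $\cL_S/p\cL_S\cong S$.

{\rm(iii)} Let $\cL=\cL_S(\theta)$ for a character $\theta$ of $\Delta$. Every
finite quotient of a power of $\cL$ is a direct sum of modules $\cL/p^t\cL$, and
$\lambda(\Hom_\Gamma(\cL,\cL/p^t\cL))=te_S$.
\end{lem}

\begin{proof}
Wild inertia acts trivially on $S$. In a simple constituent of
$S\otimes\bar\F_p$ choose an eigenspace of $\tau$, let $\varphi^a$ be the least
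power of $\varphi$ which preserves it, and choose in it an eigenvector of
$\varphi^a$. The $a$ translates of this vector by powers of $\varphi$ have
distinct eigenvalues for $\tau$. So the constituent is induced from a character
$\omega$ of $\langle\tau,\varphi^a\rangle$, of order prime to $p$. The module $S$
is determined by $\omega(\tau)$ and $\omega(\varphi^a)$, and both have degree at
most $s$ over $\F_p$. This leaves at most $(2p^s)^2\le p^{4s}$ possibilities.

(i) By the inflation-restriction sequence the length is at most
$h^1(\Gamma,S)+h^2(\Delta,S)$. Now use (\ref{Abound}) and (\ref{Tate}).

(ii) Let $\Gamma_0\subset\Gamma$ be the inverse image of $\ker\omega$. The
constituent is a summand of $\bar\F_p[\Gamma/\Gamma_0]$, and therefore $S$ is a
summand of $\F_p[\Gamma/\Gamma_0]$. The endomorphism ring of this permutation
module is the reduction of that of $\Z_p[\Gamma/\Gamma_0]$. Lifting an idempotent
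gives $\cL_S$.

(iii) By the proof of (ii), the ring $O=\End_\Gamma(\cL)$ reduces modulo $p$ to
the field $\End(S)$. So $O$ is the unramified extension of $\Z_p$ of degree
$e_S$. By the density theorem and Nakayama's lemma, the image of $\Gamma$ spans
the matrix ring $\End_O(\cL)$ over $\Z_p$. Both statements follow by Morita
equivalence.
\end{proof}

\begin{lem}\label{twist}
Let $g,n\ge1$ and let $W$ be a finite $\cA$-module of $p$-power order with
$\dim W[p]^{\cA}\le g$ and $\lambda(W)\le gn$. Then there is a character
$\psi:\cA\to1+p\Z_p$ such that $\sum_jh^j(\cA,W(\psi))=O(gn^{3/4})$.
\end{lem}

\begin{proof}
The Pontryagin dual $B$ of $W$ is generated by $g$ elements over
$\Z_p[[\cA]]=\Z_p[[T_1,T_2]]$. We must find a twist of $B$ whose homology is
small. Note that in a regular local ring of dimension $2$, an ideal of colength
$c$ has order $o\le\sqrt{2c}$ with respect to the maximal ideal, and by the
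Hilbert--Burch theorem it has at most $o+1$ generators. Put
$J=\lceil\sqrt n\rceil$.

The module $B/p^JB$ has a filtration with at most $gJ$ factors which are cyclic
over $\F_p[[T_1,T_2]]$. These factors are not changed by twisting, and one of
length $c$ has homology of total dimension $O(\sqrt c)$. By the Cauchy--Schwarz
inequality, every twist of $B/p^JB$ has homology of length
$O(\sqrt{gJ\cdot gn})=O(gn^{3/4})$.

The numbers $\lambda(p^iB/p^{i+1}B)$ do not increase with $i$, so $p^JB$ is
generated over $\Z_p$ by at most $gn/J$ elements. Filter it by that many cyclic
$\Z_p[[T_1]]$-modules, and choose an element of least order in the annihilator of
each factor. The product $u(T_1)$ of these elements has order
$o\le\sqrt{2(gn/J)gn}=O(gn^{3/4})$. The series $p^{-o}u(pz)$ is integral, and its
reduction is a nonzero polynomial of some degree $o'\le o$. By Weierstrass
preparation it is a unit times a monic polynomial of degree $o'$. The $o'$th
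difference of that polynomial is $o'!$, so there is $z\in\Z$ with
$\nu_p(u(pz))\le2o$. Then the cokernel of $T_1-pz$ on $p^JB$ has length at most
$2o$, and so does the kernel. Twist by a character which sends $1+T_1$ to
$(1+pz)^{-1}$. The homology of the twist of $p^JB$ has length at most $8o$.
\end{proof}

Given $\cL=\cL_S(\theta)$ as in Lemma~\ref{simple}, we put
\begin{equation}
A=\cL\otimes\Q_p/\Z_p,\qquad X^*=\Hom(X,A)
\end{equation}
for a finite $\Delta$-module $X$ of $p$-power order. Thus
$\lambda(X^*)=s\lambda(X)$. We also put
\begin{equation}
\epsilon(X,\cL)=h^0(\Gamma,X^*)+h^2(\Gamma,X^*)+h^2(\Delta,X^*).
\end{equation}

\begin{cor}\label{small}
Let $X$ be an abelian quotient of $K$ by an open subgroup which is normal in
$\Gamma$, with $\lambda(X)\le n$. For every simple module $S$ there is a
character $\psi_S:\Delta\to1+p\Z_p$ such that $\epsilon(X,\cL)=O(sn^{3/4})$ for
both $\cL=\cL_S(\psi_S)$ and $\cL=\cL_S(\psi_S\chi^{-1})$.
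\end{cor}

\begin{proof}
Let
\begin{equation}
W=\bigoplus_{i=0}^2\Hom\bigl(X,\cL_S(\chi^{-i})\otimes\Q_p/\Z_p\bigr)^{\Delta_0}.
\end{equation}
Then $\lambda(W)\le3sn$. Since $|C|\le2$, Lemma~\ref{simple}(i) gives
\begin{equation}
\dim W[p]^{\cA}\le2\sum_{i=0}^2\dim\Hom_\Gamma(X,S(\chi^{-i}))\le6(d+6)s.
\end{equation}
Take the character given by Lemma~\ref{twist}, and use (\ref{Abound}) and the
second formula in (\ref{Tate}).
\end{proof}

\section{Equivariant Homomorphisms on Subgroups of $K$}\label{homs}

Call a subgroup $H\subset K$ \emph{admissible} if it is open in $K$ and normal in
$\Gamma$. In this section we fix $\cL=\cL_S(\theta)$ and estimate the size of
\begin{equation}
\mathcal E(H)=\Hom_\Gamma(H,A).
\end{equation}
Since $K$ acts trivially on $A$, every element of $\mathcal E(H)$ vanishes on
$[H,K]$. For admissible subgroups $H'\subset H$, let $\iota(H,H')$ be the length
of the cokernel of the restriction map $\mathcal E(H)\to\mathcal E(H')$ minus the
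length of its kernel. The kernel is finite, and the proofs below show that the
cokernel is finite in the cases we use. The function $\iota$ is additive in
towers.

\begin{lem}\label{abelian}
If $H$ is admissible and $X=K/H$ is abelian, then
\begin{equation}
\iota(K,H)\le ds\,\lambda(X)+h^2(\Gamma,X^*)+h^2(\Delta,X^*).
\end{equation}
\end{lem}

\begin{proof}
For $\phi\in\mathcal E(H)$ the pairing $(u,v)\mapsto\phi([u,v])$ on $K\times K$
is bilinear and factors through $X\times X$. It therefore defines an element of
$H^1(K,X^*)^\Delta$. If it is zero then $\phi\in\Hom(H/[K,K],A)^\Delta$. In that
case the exact sequence
\begin{equation}
0\to X^*\to\Hom(K,A)\to\Hom(H/[K,K],A)\to0
\end{equation}
shows that the obstruction to extending $\phi$ to an element of $\mathcal E(K)$
lies in $H^1(\Delta,X^*)$. So the cokernel has length at most
\begin{equation}
\lambda(H^1(K,X^*)^\Delta)+h^1(\Delta,X^*)\le h^1(\Gamma,X^*)+h^2(\Delta,X^*).
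\end{equation}
The kernel is $H^0(\Gamma,X^*)$, and the lemma follows from (\ref{Tate}).
\end{proof}

Put $\cM=\cL(\chi^{-1})$. For a finite module $Y$, composition followed by the
trace gives a perfect pairing $\Hom(Y,A)\times\Hom(\cM,Y)\to\mu_{p^\infty}$. Hence
Tate duality gives a perfect pairing
\begin{equation}\label{pairing}
\langle\ ,\ \rangle:H^1(\Gamma,Y^*)\times H^1(\Gamma,\Hom(\cM,Y))\to\Q_p/\Z_p,
\end{equation}
and $h^2(\Gamma,Y^*)=\lambda(\Hom_\Gamma(\cM,Y))$. If $P$ is the quotient of $K$
by an admissible subgroup, define
\begin{equation}
Z'(P)=Z(P)\cap[P,P],\qquad b(P,\cL)=\lambda\bigl(\Hom_\Gamma(\cM,Z'(P))\bigr).
\end{equation}
The group $Z'(P)$ is nontrivial unless $P$ is abelian.

\begin{lem}\label{step}
Let $H'$ be admissible, put $P=K/H'$, and write $Y=Z'(P)=H/H'$. Then
\begin{equation}
\iota(H,H')\le ds\,\lambda(Y)+b(P,\cL)-b(P/Y,\cL).
\end{equation}
\end{lem}

\begin{proof}
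In the group $K/[H',K]$ the image of $H$ lies in the second center. So it
commutes with the image of $[K,K]H'$, which contains it. It follows that every
$\phi\in\mathcal E(H')$ vanishes on $[H,H]$. The sequence
\begin{equation}\label{seq}
0\to Y^*\to\Hom(H,A)\to\Hom(H'/[H,H],A)\to0
\end{equation}
therefore gives an exact sequence
\begin{equation}\label{long}
0\to H^0(\Gamma,Y^*)\to\mathcal E(H)\to\mathcal E(H')
\overset{c}{\longrightarrow}H^1(\Gamma,Y^*).
\end{equation}

Let $Y_2=Z'(P/Y)$ and let $Z_2\subset P$ be its inverse image. The group $Z_2$
lies both in the second center of $P$ and in $[P,P]$, so it is abelian. From
$0\to Y\to Z_2\to Y_2\to0$ we get a connecting map
\begin{equation}
\delta:\Hom_\Gamma(\cM,Y_2)\to H^1(\Gamma,\Hom(\cM,Y)).
\end{equation}
As $K$ acts trivially on $\cM$, every equivariant map $\cM\to Z_2$ takes its
values in $Z_2^K=Y$. Thus $\delta$ is one-to-one. We claim that
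\begin{equation}\label{orth}
\langle c(\phi),\delta\eta\rangle=0\quad\text{for all }\phi\in\mathcal E(H')
\text{ and }\eta\in\Hom_\Gamma(\cM,Y_2).
\end{equation}

Suppose first that $\cL$ has rank $1$. Let $\tilde H\subset K$ be the inverse
image of the cyclic group $\eta(\cM)$, and put $\tilde Y=\tilde H/H'$. Since
$\tilde H$ is generated by $H$ and one element of $[K,K]$, it is abelian modulo
$[H',K]$. The analog of (\ref{seq}) for $\tilde H$ now shows that $c(\phi)$ comes
from $H^1(\Gamma,\Hom(\tilde Y,A))$. On the other hand, $\delta\eta$ maps to zero
in $H^1(\Gamma,\Hom(\cM,\tilde Y))$. So (\ref{orth}) follows from the
functoriality of (\ref{pairing}). This argument applies equally well with
$\Gamma$ replaced by an open subgroup containing $K$.

In general, Lemma~\ref{simple}(ii) provides $\Gamma_0$-homomorphisms
$\alpha:\Z_p(\theta)\to\cL$ and $\beta:\cL\to\Z_p(\theta)$ such that
$\sum_{\gamma\in\Gamma/\Gamma_0}\gamma\alpha\beta\gamma^{-1}=\mathrm{id}_{\cL}$.
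We use the same letters for their twists by $\chi^{-1}$. Then $\eta$ is the
corestriction of $\eta\alpha\beta$. Corestriction commutes with $\delta$ and
preserves the invariant of a class in $H^2(\Gamma_0,\mu_{p^\infty})$. Hence
\begin{equation}
\langle c(\phi),\delta\eta\rangle_\Gamma
=\langle c(\phi),\delta(\eta\alpha\beta)\rangle_{\Gamma_0}
=\langle c(\beta\phi),\delta(\eta\alpha)\rangle_{\Gamma_0},
\end{equation}
and the last term is zero by the case of rank $1$. This proves (\ref{orth}).

It follows that the image of $c$ has length at most $h^1(\Gamma,Y^*)-b(P/Y,\cL)$.
Since $h^2(\Gamma,Y^*)=b(P,\cL)$, the lemma follows from (\ref{long}) and
(\ref{Tate}).
\end{proof}

\begin{prop}\label{key}
Let $H$ be admissible, and put $P=K/H$ and $k=\lambda(P)$. For every $t\ge1$ we
have
\begin{equation}
\lambda\bigl(\Hom_\Gamma(H,\cL/p^t\cL)\bigr)\le
dsk+b(P,\cL)+2\epsilon(P^{\rm ab},\cL)+(d+6)st.
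\end{equation}
Moreover, $b(P,\cL)\le sk$.
\end{prop}

\begin{proof}
Put $X=P^{\rm ab}$. Dividing repeatedly by $Z'$ leads from $P$ to $X$, and
$b(X,\cL)=0$. When the inequalities of Lemma~\ref{step} are added, the
intermediate terms $b$ cancel. With Lemma~\ref{abelian} we get
\begin{equation}
\iota(K,H)\le dsk+b(P,\cL)+h^2(\Gamma,X^*)+h^2(\Delta,X^*).
\end{equation}
The kernel of $\mathcal E(K)\to\mathcal E(H)$ is $H^0(\Gamma,X^*)$, so the
cokernel has length at most $dsk+b(P,\cL)+\epsilon(X,\cL)$. The group to be
estimated is $\mathcal E(H)[p^t]$. Its length is at most the sum of the lengths
of this cokernel, of this kernel, and of $\mathcal E(K)[p^t]$. The last is at
most $(d+6)st$ by Lemma~\ref{simple}(i). The final statement holds because $\cM$
has rank $s$.
\end{proof}

\section{The Upper Bound for $\G(F,N)$}\label{upper}

\begin{lem}\label{admissible}
The number of admissible subgroups of index $p^n$ in $K$ is at most
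$p^{dn^2/2+O(n^{7/4})}$.
\end{lem}

\begin{proof}
Let $H$ be such a subgroup and put $P=K/H$. We first count the possibilities for
$H_0=[K,K]H$ with a given index $p^{k_0}$. There is a chain of admissible
subgroups from $K$ down to $H_0$ with simple factors. Each term is the kernel of
an equivariant map from the preceding term onto a simple module $S$. If the
preceding term has index $p^k$, then by Proposition~\ref{key} (with $t=1$ and
$b=0$) and Corollary~\ref{small} there are at most $p^{dsk+O(sn^{3/4})}$ such
maps. There are at most $p^{4s}$ choices for $S$ of dimension $s$, and at most
$2^{k_0}$ choices for the sequence of dimensions. So the number of possibilities
for $H_0$ is at most
\begin{equation}\label{first}
p^{dk_0^2/2+O(n^{7/4})}.
\end{equation}

Now fix $H_0$, and choose the characters $\psi_S$ of Corollary~\ref{small} for
$X=K/H_0$. Put $\cM_S=\cL_S(\psi_S\chi^{-1})$, so that
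$\cM_S/p\cM_S\cong S(\chi^{-1})$. Let $Y(P)$ be the sum of the images of all
equivariant maps $\cM_S\to Z'(P)$, for all $S$. It contains every simple
submodule of $Z'(P)$, so it is nontrivial unless $P=X$. Modules $\cM_S$ with
different $S$ have no composition factor in common. By Lemma~\ref{simple}(iii) we
therefore have
\begin{equation}\label{type}
Y(P)\cong\bigoplus_{S}\bigoplus_{t\ge1}(\cM_S/p^t\cM_S)^{a_{S,t}}
\end{equation}
for some integers $a_{S,t}$. Writing $b_S(P)=b(P,\cL_S(\psi_S))$, we also have
\begin{equation}\label{bsum}
\sum_Sb_S(P)=\sum_{S,t}te_Sa_{S,t}\le\lambda(Y(P)).
\end{equation}

Dividing repeatedly by $Y$ gives a chain $H_0\supset H_1\supset\dots\supset H_r=H$
such that $Y_i=H_{i-1}/H_i$ is equal to $Y(K/H_i)$. Put $y_i=\lambda(Y_i)$,
$y_0=0$, and $k_i=\lambda(K/H_i)$. Since $\sum_{s,t\ge1}p^{4s}p^{-6st}<1$, there
are $p^{O(y)}$ modules of the form (\ref{type}) with length $y$. So there are
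$p^{O(n)}$ choices for the sequence of isomorphism classes of the $Y_i$. Fix one
of them.

When $H_{i-1}$ is given, the number of choices for $H_i$ is at most
\begin{equation}\label{choices}
|\Hom_\Gamma(H_{i-1},Y_i)|\big/|\Aut_\Gamma(Y_i)|.
\end{equation}
Decompose $Y_i$ as in (\ref{type}), and apply Proposition~\ref{key} and
Corollary~\ref{small} to each summand. If $t\ge2$ we take $\cL=\cM_S$. The summand
then contributes at most
\begin{equation}
(d+1)sk_{i-1}+O(stn^{3/4})\le dstk_{i-1}+O(stn^{3/4})
\end{equation}
to the length of the numerator. If $t=1$ the summand is $S'=S(\chi^{-1})$, and we
take $\cL=\cL_{S'}(\psi_{S'})$. It contributes at most
\begin{equation}
dsk_{i-1}+b_{S'}(K/H_{i-1})+O(sn^{3/4}).
\end{equation}
The denominator is at least $\prod_S|\mathrm{GL}(a_{S,1},p^{e_S})|$, and
$|\mathrm{GL}(a,p^{e_S})|\ge p^{a^2-a}$. Using $ab-a^2\le b^2/4$ and
(\ref{bsum}), we find that the logarithm of (\ref{choices}) to the base $p$ is at
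most
\begin{equation}\label{second}
dk_{i-1}y_i+\tfrac14y_{i-1}^2+O(y_in^{3/4}).
\end{equation}
Finally, since $d\ge1$ and $n=k_0+\sum y_i$, we have
\begin{equation}
\frac d2k_0^2+\sum_{i=1}^r\Bigl(dk_{i-1}y_i+\frac14y_i^2\Bigr)\le\frac d2n^2.
\end{equation}
The lemma follows from (\ref{first}) and (\ref{second}).
\end{proof}

\begin{prop}\label{up}
If $n=\nu_p(N)$ then $\log_p\G(F,N)\le\frac d2n^2+O(n^{7/4}+\log N)$.
\end{prop}

\begin{proof}
Let $L/F$ be Galois of degree $N$ and put $\Gamma_L=\Gal(\Omega/L)$. The subgroup
$H=\Gamma_L\cap K$ is admissible of index at most $p^n$. The image $\Delta_L$ of
$\Gamma_L$ in $\Delta$ has index at most $N$. Recall that $\Delta$ has a normal
series with four procyclic factors. An open subgroup of a term of this series is
determined by its intersection with the next term, its index, and one coset of
that intersection. So there are $N^{O(1)}$ possibilities for $\Delta_L$, and each
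has four generators. Given $H$ and $\Delta_L$, the group $\Gamma_L$ is determined
by lifts of these generators to $\Gamma/H$, which can be chosen in at most $N^4$
ways. Now apply Lemma~\ref{admissible}.
\end{proof}

\section{Construction of Normal Subgroups}\label{lower}

In this section $\Pi$ is a profinite group with an open normal pro-$p$ subgroup
$\Pi_0$, and $T=\Pi/\Pi_0$ has order $m$. We assume that we are in one of two
cases.
\smallskip

(a) $\zeta_p\in F$ and $\Pi=\Pi_0=\Gal(F(p)/F)$. Here we put $r=d+1$.
\smallskip

(b) $\Pi=\Pi_0\rtimes T$, where $\Pi_0$ is the free pro-$p$ group on the $rm\ge2$
elements $tx_it^{-1}$ with $t\in T$ and $1\le i\le r$. In addition, every simple
$\F_p[T]$-module is the reduction of a $\Z_p[T]$-lattice.
\smallskip

\noindent In both cases we put $\kappa=r-1/m$. In case (a) the group $\Pi$ is a
Demushkin group. By the classification of Demushkin, Serre and Labute \cite{Lab},
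it has generators $x_1,\dots,x_r,y$ and a single relation
\begin{equation}\label{relation}
w_0\cdot[x_r,y]=1,
\end{equation}
where $w_0$ lies in the Frattini subgroup of the free pro-$p$ group on
$x_1,\dots,x_r$ and $[x,y]=x^{-1}y^{-1}xy$. In both cases $\Pi$ maps onto $\Z_p$.
So every open normal subgroup of $\Pi$ contains another one with index $p$.

For a pro-$p$ group $P$, let $I$ be the augmentation ideal of $\F_p[[P]]$ and put
$D_i(P)=P\cap(1+I^i)$. If $P$ has $v\ge2$ generators then
\begin{equation}\label{Zass}
\lambda(P/D_i(P))\le\dim\F_p[[P]]/I^i\le2v^{i-1}.
\end{equation}

\begin{lem}\label{modules}
Let $w\ge1$ and $l\ge2$, and put $n_1=mwl$. There are at least
$p^{\kappa n_1^2/2-O(n_1^2/l)}$ isomorphism classes of $\F_p[\Pi]$-modules of
dimension $n_1$ which are generated by $w$ elements and on which $D_l(\Pi_0)$ acts
trivially.
\end{lem}

\begin{proof}
Let $M=W_1\oplus\dots\oplus W_l$, where each $W_i$ is a copy of $\F_p[T]^w$. Let
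$U$ be the group of linear maps $1+u$ of $M$ such that
$uW_i\subset\bigoplus_{j>i}W_j$ for all $i$. It is normalized by $T$, and
$\lambda(U)=(mw)^2l(l-1)/2$. Let $U_2\subset U$ be the subgroup on which all the
blocks $W_i\to W_{i+1}$ vanish. Then $U/U_2$ is elementary abelian of length
$(mw)^2(l-1)$.

Choose images in $U$ for $x_1,\dots,x_r$, subject only to the condition that all
the blocks $W_i\to W_{i+1}$ of $x_r$ be identity maps. There are $|U|^r/|U/U_2|$
choices. In case (b) each of them makes $M$ into a $\Pi$-module. In case (a) we
must also choose $y$. The element $x_r-1$ makes $M$ a free module of rank $w$ over
$\F_p[z]/(z^l)$. The centralizer of $x_r$ in $U$ consists of the automorphisms of
this module which are congruent to $1$ modulo $z$, so it has order $|U/U_2|$.
Therefore the conjugacy class of $x_r$ in $U$ is all of $x_rU_2$. Since $w_0$ maps
into $U_2$, we can solve (\ref{relation}) for $y\in U$.

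In each of these modules $I^iM=\bigoplus_{j>i}W_j$, where $I$ is the augmentation
ideal of $\Pi_0$. So $M$ is generated by $W_1$, and $D_l(\Pi_0)$ acts trivially.
An isomorphism between two of the modules is block triangular and commutes with
$T$. There are at most $p^{mw^2l(l+1)/2}$ such maps. Hence the logarithm of the
number of isomorphism classes is at least
\begin{equation}
\frac{rn_1^2}2\Bigl(1-\frac1l\Bigr)-\frac{n_1^2}l-\frac{n_1^2}{2m}\Bigl(1+\frac1l\Bigr).
\qedhere
\end{equation}
\end{proof}

We now find a subgroup of small index which maps onto all of these modules. Put
$j=3$ if $p\ne3$ and $j=4$ if $p=3$.

\begin{lem}\label{free}
There are constants $l_0,c_0,C_0>0$ with the following property. Let
$\Pi_1\subset D_{l_0}(\Pi_0)$ be an open normal subgroup of $\Pi$, and put
$Q=\Pi/\Pi_1$ and $g=|Q|$. Then $\lambda(\Pi_0/D_j(\Pi_1))\le C_0g^{j-1}$, and
$D_j(\Pi_1)$ maps $\Pi$-equivariantly onto a free $\F_p[Q]$-module of rank at
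least $c_0g^{j-1}$.
\end{lem}

\begin{proof}
The group $\Pi_1$ is a Demushkin group with $v=\kappa g+2$ generators in case (a),
and is free with $v=\kappa g+1$ generators in case (b). So the first statement
follows from (\ref{Zass}). Let $V$ be the Frattini quotient of $\Pi_1$, and let
$\mathfrak L\subset V^{\otimes j}$ be its $j$th Lie power. Since $p\nmid j$, this
is a direct summand of $V^{\otimes j}$, and its dimension is $v^j/j+O(v^{j/2})$.

We show that $\mathfrak L$ has a free summand of rank $(1+o(1))v^j/(jg)$, where
$o(1)$ refers to $l_0\to\infty$. Let $S$ be a simple $\F_p[Q]$-module, that is, a
simple $\F_p[T]$-module. The maps $\mathfrak L\to S$ which factor through a
projective module form a space whose dimension is $e_S$ times the multiplicity of
the projective cover of $S$ as a summand of $\mathfrak L$. So it suffices to prove
\begin{align}
\dim\Hom_Q(\mathfrak L,S)&\ge(1+o(1))\,sv^j/(jg),\label{hom}\\
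\dim\widehat{\mathrm{Ext}}{}^0_Q(V^{\otimes j},S)&=o(g^{j-1}).\label{stable}
\end{align}

In case (a) the group $Q$ is a $p$-group, so (\ref{hom}) is clear. The homology of
$\Pi_1$ is computed by a complex $\F_p[Q]\to\F_p[Q]^{r+1}\to\F_p[Q]$ whose
homology groups are $\F_p$, $V$, $\F_p$. Applying the resulting long exact
sequences to each tensor factor in turn, we bound the left side of (\ref{stable})
by a sum of $2^j$ terms $\dim\widehat H^i(Q,S)$ with $|i|\le2j$. By the
Hochschild--Serre spectral sequence each term is $O((\log g)^{2j})$.

In case (b) there is the exact sequence of lattices
\begin{equation}\label{Magnus}
0\to\Pi_1^{\rm ab}\to\Z_p[Q]^r\to\Z_p[Q/T]\to\Z_p\to0.
\end{equation}
Let $\pi(u)$ be the number of fixed points of $u\in Q$ on $Q/T$. For $t\in T$ it
is the order of the centralizer of $t$ in $\Pi_0/\Pi_1$. Since $T$ acts faithfully
on the lattice $\Pi_0^{\rm ab}$, the index of this centralizer tends to infinity
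with $l_0$ if $t\ne1$. Therefore $\pi(u)=o(g)$ uniformly for $u\ne1$.

By (\ref{Magnus}), the left side of (\ref{stable}) is at most a sum of $2^j$ terms
\begin{equation}
\dim\widehat{\mathrm{Ext}}{}^i_Q(\F_p[(Q/T)^a],S),\qquad0\le a\le j,\quad|i|\le2j.
\end{equation}
A term with $a=0$ is $O((\log g)^{2j})$, by restriction to a Sylow $p$-subgroup.
For $a\ge1$ the stabilizers are conjugate to subgroups of $T$. By Shapiro's lemma
the term is then bounded by a constant times the number of orbits which are not
free. This number is at most $\sum_{1\ne t\in T}\pi(t)^{a-1}=o(g^{j-1})$, which
proves (\ref{stable}).

The character $\rho$ of $\Pi_1^{\rm ab}$ satisfies $\rho(u)=1-\pi(u)$ for $u\ne1$.
The module $\mathfrak L$ is the reduction of a lattice with character
$\frac1j\sum_{i\mid j}\mu(i)\rho(u^i)^{j/i}$, and $S$ is also the reduction of a
lattice. The left side of (\ref{hom}) is at least the inner product of the two
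characters. The terms with $i>1$ contribute $O(g^{j/2})$ to it. Since
$\sum_u\pi(u)=g$, the terms with $i=1$ and $u\ne1$ contribute $o(g^{j-1})$. The
remaining term is $sv^j/(jg)$, which proves (\ref{hom}).

Now let $I$ be the augmentation ideal of $\Pi_1$. The group $\Pi_1$ has at most
one defining relation, and it begins in degree at least $2$. So the kernel of
$V^{\otimes j}\to I^j/I^{j+1}$ has dimension $O(v^{j-2})$. After omitting that
many coordinates from the free summand of $\mathfrak L$, we get a free module
which meets the kernel trivially. The map $u\mapsto u-1$ embeds
$D_j(\Pi_1)/D_{j+1}(\Pi_1)$ in $I^j/I^{j+1}$, and its image contains the image of
$\mathfrak L$. Hence $D_j(\Pi_1)/D_{j+1}(\Pi_1)$ has a free submodule of rank
$(1+o(1))v^j/(jg)$. Free $\F_p[Q]$-modules are injective, so this submodule is
also a quotient.
\end{proof}

\begin{prop}\label{low}
The number of open normal subgroups of $\Pi$ which have index $p^n$ in $\Pi_0$ is
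at least $p^{\kappa n^2/2-O(n^2/\log\log n)}$.
\end{prop}

\begin{proof}
Let $v_0$ be the number of generators of $\Pi_0$ and put
$l=\lfloor\log\log n/(2\log v_0)\rfloor$. By (\ref{Zass}) the index of
$D_l(\Pi_0)$ in $\Pi$ is $n^{o(1)}$. Descending from $D_l(\Pi_0)$ in steps of
index $p$, we find for large $n$ an open normal subgroup $\Pi_1\subset D_l(\Pi_0)$
whose index $g$ satisfies
\begin{equation}
n/l\le c_0g^{j-1}\le p^{j-1}n/l.
\end{equation}
Put $H_0=D_j(\Pi_1)$ and $k=\lambda(\Pi_0/H_0)$. By Lemma~\ref{free} we have
$k=O(n/l)$. Let $w=\lfloor(n-k)/(ml)\rfloor$, so that $w\le n/l$.

By Lemma~\ref{free}, each module $M$ of Lemma~\ref{modules} is isomorphic to
$H_0/H$ for some open normal subgroup $H$ of $\Pi$. Modules which are not
isomorphic give different subgroups. Thus we get $p^{\kappa n^2/2-O(n^2/l)}$
normal subgroups of index $p^{n'}$ in $\Pi_0$, where $n'=k+mwl$ satisfies
$0\le n-n'=O(n/l)$. Each normal subgroup of index $p^{i-1}$ in $\Pi_0$ contains
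one of index $p^i$, and one of index $p^i$ lies in at most $p^i$ of index
$p^{i-1}$. So in passing from $n'$ to $n$ we lose a factor of at most
$p^{n(n-n')}=p^{O(n^2/l)}$.
\end{proof}

\section{Conclusion of the Case of a Given Degree}\label{conclude}

\begin{thm}\label{main1}
Let $F$ be any extension of $\Q_p$ of finite degree $d$, let $N$ be a positive
integer, and put $n=\nu_p(N)$. Then
\begin{equation}
\frac d2n^2-O\Bigl(\frac{n^2}{\log\log n}\Bigr)\le\log_p\G(F,N)
\le\frac d2n^2+O(n^{7/4}+\log N).
\end{equation}
The same estimates hold for the number of isomorphism classes of groups of order
$N$ which are Galois groups over $F$.
\end{thm}

\begin{proof}
The upper bound is Proposition~\ref{up}. If $\zeta_p\in F$, the group
$\Gal(F(p)/F)$ falls under case (a) of Section~\ref{lower}. Otherwise it is free
of rank $d+1$ by \cite{Sha}, and falls under case (b) with $m=1$ and $r=d+1$. In
both cases $\kappa=d$, so Proposition~\ref{low} gives the lower bound for $N=p^n$.
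Taking the compositum with the unramified extension of degree $N/p^n$ gives it in
general. Finally, $\Gamma$ is finitely generated, so a group of order $N$ is the
Galois group of at most $N^{O(1)}$ extensions of $F$.
\end{proof}

Summing over $N\le x$, and using the largest power of $p$ up to $x$ for the lower
bound, we get the following.

\begin{cor}
The number of Galois extensions of $F$ of degree at most $x$, and the number of
isomorphism classes of their Galois groups, are both $x^{(d/2+o(1))\log_px}$.
\end{cor}

\section{The Case of Given $f$ and $e$}\label{fe}

Let $E/F$ be a tamely ramified Galois extension of degree $m$ with group $T$, and
assume that $\zeta_p\notin E$. We allow $p$ to divide $m$. Let $\G_E(n)$ be the
number of Galois extensions $L/F$ such that $L\supset E$ and $L/E$ is totally
ramified of degree $p^n$.

The group $\cF=\Gal(E(p)/E)$ is free of rank $dm+1$. The group $U_1$ of principal
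units of $E$ is torsion-free and cohomologically trivial, so it is projective over
$\Z_p[T]$. Since $U_1\otimes\Q_p\cong\Q_p[T]^d$, it is free of rank $d$. We put
\begin{equation}
V=U_1/U_1^p\cong\F_p[T]^d.
\end{equation}

The group $T$ has a normal subgroup of order prime to $p$ whose quotient is a
cyclic $p$-group. After an unramified extension of coefficients, each block of
$\Z_p[T]$ is therefore a product of matrix algebras over the group ring of a
cyclic $p$-group \cite{Pui}. It follows that each block of $\Z_p[T]$ has a single
simple module $S$. Let $P_S$ be its projective cover over $\Z_p[T]$. Then
$\cO_S=\End(P_S)$ is a commutative local ring, and it contains an element $z$ such
that $\cO_S/p\cO_S\cong\End(S)[z]/(z^{c_S})$ for some $c_S\ge1$. Counting the
dimension of $\F_p[T]$ gives
\begin{equation}\label{m}
m=\sum_S\frac{c_Ss^2}{e_S}.
\end{equation}

For a finite $\Z_p[T]$-module $R$, put $R_S=\Hom_T(P_S,R)$ and
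\begin{equation}
h_{S,j}(R)=\frac1s\,\lambda(z^{j-1}R_S/z^jR_S),\qquad j\ge1.
\end{equation}
These numbers do not increase with $j$. For $R=\F_p[T]$ they equal $1$ if
$j\le c_S$ and $0$ otherwise. We will keep track of them as one keeps track of the
columns of a partition in counting invariant flags (cf.\ \cite{Spa}). Fix $n$, and
define
\begin{gather}
\nu=dn-\frac nm,\qquad\vartheta(y)=\frac12\max(y-\nu,0)^2,\\
\Theta(R,a)=m\vartheta(a)+\sum_S\frac{s^2}{e_S}\sum_{j\ge1}
\bigl(\vartheta(h_{S,j}(R)+a)-\vartheta(a)\bigr).
\end{gather}

\begin{lem}\label{potential}
{\rm(i)} Suppose $R=\bigoplus_iR_i$, and $R'$ has a filtration whose $i$th factor
is a quotient of $R_i$. Then $\Theta(R',a)\le\Theta(R,a)$.

{\rm(ii)} $\Theta(R\oplus\F_p[T]^t,a-t)\le\Theta(R,a)$.

{\rm(iii)} To each surjection $\xi:R\to S$ one can attach a level
$j\le\lambda(R)$, so that there are at most $p^{sh_{S,j}(R)}$ surjections of level
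$j$, and each of them satisfies
\begin{equation}
\Theta(\ker\xi,a)\le\Theta(R,a)-s\bigl(h_{S,j}(R)+a-\nu-1\bigr).
\end{equation}
\end{lem}

\begin{proof}
(i) The partial sums $\sum_{i\le j}h_{S,i}(R)=\frac1s\lambda(R_S/z^jR_S)$ are
subadditive in exact sequences and do not increase on passing to a quotient. So
those of $R'$ are at most those of $R$. Since $\vartheta$ is convex and
nondecreasing, (i) follows from the Tomi\'c--Weyl inequality for weak majorization
\cite[4.B.2]{MO}.

(ii) By (\ref{m}), the quantity $\Theta(R,a)$ is a weighted sum of the terms
$\vartheta(h_{S,j}+a)$ with $j\le c_S$ and the terms
$\vartheta(h_{S,j}+a)-\vartheta(a)$ with $j>c_S$. The former are unchanged, and
the latter do not increase, by convexity.

(iii) By Morita equivalence $\xi$ corresponds to a surjection from $R_S$ onto the
residue field of $\cO_S$. Let $j$ be the least integer such that this map is
nonzero on the kernel $R_S[z^j]$ of $z^j$. The map factors through
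\begin{equation}
R_S/(R_S[z^{j-1}]+zR_S)\cong z^{j-1}R_S/z^jR_S,
\end{equation}
which gives the bound on the number of $\xi$. On passing from $R$ to $\ker\xi$,
the length of the kernel of $z^i$ drops by $e_S$ if $i\ge j$, and is unchanged if
$i<j$. The cokernel has the same length as the kernel. So $h_{S,j}$ drops by
$\eta=e_S/s\le1$ and nothing else changes. It remains to note that
$\vartheta(y)-\vartheta(y-\eta)\ge\eta(y-\eta-\nu)$.
\end{proof}

\begin{prop}\label{upE}
We have $\log_p\G_E(n)\le(d-1/m)n^2/2+O(n\log n)$.
\end{prop}

\begin{proof}
Define
\begin{equation}
\Psi(R,k)=\Theta(R,d(n-k))+(\nu+1)(n-k)-\frac d2(n-k)^2.
\end{equation}
Then $\Psi(R,n)\ge0$ and $\Psi(0,0)=(d-1/m)n^2/2+n$.

Let $L$ be one of the fields being counted, and let $L_0/E$ be the largest abelian
subextension of $L/E$. By class field theory there are $p^{O(n)}$ possibilities
for $L_0$; we fix one. Choose a tower $L_0\subset L_1\subset\dots\subset L$ of
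Galois extensions of $F$ in which each $\Gal(L_{i+1}/L_i)$ is a simple
$\F_p[T]$-module. Write $P_i=\Gal(L_i/E)=\cF/H_i$ and $k_i=\lambda(P_i)$. Let
\begin{equation}
R_i=(H_i\cap[\cF,\cF])/[H_i,\cF]
\end{equation}
be the Schur multiplier of $P_i$, viewed as a $T$-module. Since $L_i/E$ is totally
ramified, $P_i^{\rm ab}=P_0$ is a quotient of $U_1$.

We first show that
\begin{equation}\label{start}
\Psi(R_0,k_0)\le\Psi(0,0)+O(n).
\end{equation}
Let $X_i=p^iP_0/p^{i+1}P_0$, which is a quotient of $V$. The module
$R_0=\bigwedge^2P_0$ has a filtration whose factors are quotients of the
$\bigwedge^2X_i$. Let $V_0$ be the kernel of a nonzero invariant linear form on
$V$. The image of $V_0$ in $X_i$ has codimension at most $1$, so $\bigwedge^2X_i$
is a quotient of $V_0\otimes X_i$. By Lemma~\ref{potential}(i) we may replace
$R_0$ by $\bigoplus_iV_0\otimes X_i$. Put $t=\dim X_i\le dm$. Then $V\otimes X_i$
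is free of rank $dt$, and $V_0\otimes X_i$ is a submodule of codimension $t$ in
it. Using Lemma~\ref{potential}(ii), and then (iii) for each composition factor of
$X_i$, we get
\begin{equation}
\Theta(R\oplus(V_0\otimes X_i),a-dt)\le\Theta(R,a)-t(a-dt-\nu-1)
\end{equation}
for every $R$. With $a=d(n-k)$ this says that
$\Psi(R\oplus(V_0\otimes X_i),k+t)\le\Psi(R,k)+dt^2/2$. Summing over $i$ gives
(\ref{start}).

Now suppose $L_i$ is given. The field $L_{i+1}$ is determined by an equivariant
surjection from $H_i$ onto a simple module $S$. Its restriction $\xi$ to $R_i$ is
still onto, because $\Gal(L_{i+1}/L_i)$ lies in the commutator subgroup of
$P_{i+1}$. The group $H_i/(H_i\cap[\cF,\cF])$ has rank $dm+1$, so each $\xi$ comes
from $O(1)$ fields $L_{i+1}$. The natural map $R_{i+1}\to R_i$ has image $\ker\xi$
and kernel $[H_i,\cF]/[H_{i+1},\cF]$. The commutator map shows that this kernel is
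a quotient of $S\otimes P_{i+1}^{\rm ab}$; this is Ganea's sequence \cite{Gan}. So
the kernel is a quotient of $S\otimes V\cong\F_p[T]^{ds}$. In particular
$\lambda(R_i)=O(n)$. If $\xi$ has level $j$, Lemma~\ref{potential} gives
\begin{equation}\label{drop}
\Psi(R_{i+1},k_i+s)\le\Psi(R_i,k_i)-sh_{S,j}(R_i).
\end{equation}
There are $O(n)$ pairs $(S,j)$, and for each of them there are at most
$p^{sh_{S,j}(R_i)}$ maps $\xi$. By (\ref{drop}) and descending induction on $k_i$,
the tower can be completed from $L_i$ in at most
$(C_1n)^{n-k_i}p^{\Psi(R_i,k_i)}$ ways, for a constant $C_1$. Taking $i=0$ and
using (\ref{start}) proves the proposition.
\end{proof}

\begin{thm}\label{main2}
Let $F$ be an extension of $\Q_p$ of finite degree $d$.

{\rm(i)} If $E/F$ is a tamely ramified Galois extension of degree $m$ and
$\zeta_p\notin E$, then
\begin{equation}
\log_p\G_E(n)=\Bigl(d-\frac1m\Bigr)\frac{n^2}2+O\Bigl(\frac{n^2}{\log\log n}\Bigr).
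\end{equation}

{\rm(ii)} Let $f$ and $e_0$ be positive integers with $e_0\mid q^f-1$, and suppose
that $f(F(\zeta_p)/F)\nmid f$ or $e(F(\zeta_p)/F)\nmid e_0$. Then
\begin{equation}
\log_p\G(F,f,e_0p^n)=\Bigl(d-\frac1{e_0f}\Bigr)\frac{n^2}2
+O\Bigl(\frac{n^2}{\log\log n}\Bigr).
\end{equation}
If $p\nmid e_0$ and $e_0\nmid q^f-1$, then $\G(F,f,e_0p^n)=0$.
\end{thm}

\begin{proof}
(i) The upper bound is Proposition~\ref{upE}. If $dm=1$, the lower bound only says
that $\Q_p$ has a totally ramified Galois extension of degree $p^n$, which is
clear. Assume that $dm\ge2$.

The map $\Gamma\to\Gal(F^t/F)$ has a section, since its target has cohomological
$p$-dimension $1$. Let $\tilde T$ be the image of this section in $\Gal(E(p)/F)$.
Then $\tilde T$ maps isomorphically onto $\Gal(E_\infty/F)$, where $E_\infty$ is
the unramified $\Z_p$-extension of $E$. So $\tilde T\cap\cF$ is generated by a
lift $\sigma$ of the Frobenius of $E_\infty/E$, and $\sigma$ is central in
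$\tilde T$. The normal closure of $\sigma$ in $\cF$ is therefore normal in
$\Gal(E(p)/F)$. Let $\Pi$ be the quotient, and let $\Pi_0$ be the image of $\cF$.

Then $\Pi=\Pi_0\rtimes T$, and $\Pi_0$ is free of rank $dm$. By class field theory
its Frattini quotient is $V\cong\F_p[T]^d$. Lifting a basis of this module, we see
that $\Pi$ falls under case (b) of Section~\ref{lower} with $r=d$; the simple
modules lift by Lemma~\ref{simple}(ii). An open normal subgroup of $\Pi$ of index
$p^n$ in $\Pi_0$ corresponds to a field $L$ fixed by $\sigma$, and then $L/E$ is
totally ramified. The lower bound now follows from Proposition~\ref{low}.

(ii) We have $\G(F,f,e_0p^n)=\sum_E\G_E(n)$, where $E$ runs over the finitely many
Galois extensions of $F$ with residue degree $f$ and ramification index $e_0$. Such
fields exist if and only if $e_0\mid q^f-1$. By assumption none of them contains
$\zeta_p$, so (i) applies to each.
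\end{proof}

\begin{rem}\label{Q2}
The assumption on $\zeta_p$ cannot be omitted. For $E=F=\Q_2$ the formula would
give $2^{o(n^2)}$. By a theorem of Markshaitis \cite{Mar}, the maximal
$2$-extension of $\Q$ unramified at all odd primes has as its group the free
pro-$2$ product of $\Z/2\Z$ and $\Z_2$. The prime $2$ is totally ramified in it,
because it is totally ramified in the field $\Q(\zeta_8)$ fixed by the Frattini
subgroup. This group falls under case (b) of Section~\ref{lower} with $r=1$ and
$m=2$. Hence Proposition~\ref{low} gives
\begin{equation}
\log_2\G(\Q_2,1,2^n)\ge\frac{n^2}4-O\Bigl(\frac{n^2}{\log\log n}\Bigr).
\end{equation}
\end{rem}

\end{document}
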